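\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\newcommand{\A}{{\mathcal A}}
\newcommand{\W}{{\mathcal W}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kk}{{\bf k}}
\newcommand{\p}{\partial}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Quantization of minimal growth]
{Deformation quantization of minimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonzero Poisson bracket on the function field of a complex surface is the classical limit of an algebra of quadratic growth if and only if the Poisson tensor is regular on some smooth projective ruled model. These are the classical limits predicted by Artin's conjecture on noncommutative surfaces; a general polynomial bracket of degree at least four on the plane is not among them. In any dimension, we show that a generically symplectic variety with an affine quantization of minimal growth is uniruled.
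\end{abstract}

\maketitle

\section{Introduction}

A star product is a formal object, and so is the symplectic groupoid which Karabegov extracts from it in \cite{Kar}. For the groupoid this is harmless. Whatever the Poisson structure, it is isomorphic to the formal expansion of an actual local symplectic groupoid, constructed by Karas\"ev \cite{Ka} and Weinstein \cite{W}. This paper concerns the quantum half of the picture. Every Poisson bracket has a formal quantization \cite{K}, but which brackets are classical limits of actual families of algebras? For an algebraic variety of dimension $d$ it is natural to ask that the algebras be finitely generated and no larger than the commutative one, so that the words of length $n$ in the generators span a space of dimension at most $Cn^d$. We call this minimal growth.

Kontsevich introduced in \cite{K2} the semi-formal deformations, which have this property, and constructed them for Poisson structures that extend to a suitable compactification. For surfaces, a converse is suggested by the conjecture of Artin \cite{A} (see also \cite{SV}). It states that the division algebra of a noncommutative projective surface is finite over its center, or comes from an Ore extension of the function field of a curve, or comes from a Sklyanin algebra. The classical limits of the last two kinds are ruled Poisson surfaces.

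If the graded commutative algebra obtained in the classical limit is finitely generated, its projective spectrum is a Poisson compactification. However, the classical limit of a finitely generated algebra need not be finitely generated, and then this argument gives nothing. In fact, no obstruction is visible at any finite order in the deformation parameter $\nu$. Let $\{x,y\}$ be a polynomial of degree $\delta\geq 2$ and let $F_n$ be the space of polynomials of degree at most $(b+1)n-b$, where $b=N(\delta-2)$. These spaces grow quadratically, and the Kontsevich star product maps $F_n\otimes F_{n'}$ to $F_{n+n'}[[\nu]]$ modulo $\nu^{N+1}$.

We prove the converse for surfaces without any finiteness assumption on the classical limit, for affine and for graded algebras alike. We are not aware of an earlier proof. The result is a semiclassical form of Artin's conjecture and does not settle the conjecture itself: we classify the limits, not the algebras. We also assume a bound $Cn^d$ on the growth, which is formally stronger than the corresponding bound on the Gelfand--Kirillov dimension.

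The proof uses all orders in $\nu$. It starts from the property on which \cite{Kar} is built, naturality in the sense of Gutt and Rawnsley \cite{GR}: each power of $\nu$ in a star product pays for at most one derivative of each factor. Hence a noncommutative polynomial which is alternating in many variables is divisible by a high power of $\nu$, and its leading coefficient is governed by a Wronskian times a high power of the Poisson tensor. If that tensor has a pole, these coefficients make the algebra too large. Alternating polynomials and staircase arguments are classical in the theory of polynomial identities \cite{GZ}, and Wronskians arise from them in Dzhumadil'daev's work \cite{Dz}. Our volume estimate follows the method of Boucksom, Favre, and Jonsson \cite{BFJ}. The result may also be compared with the theorems of Seidenberg \cite{Se} and Kaledin \cite{Kal} on extending derivations and brackets to a normalization.

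In Section \ref{S:def} we give the definitions and state the two main theorems. In Section \ref{S:wr} we produce Wronskians in the classical limit. In Section \ref{S:vol} we derive from them an inequality for intersection numbers. In Section \ref{S:uni} we prove the theorem on uniruledness, and in Section \ref{S:surf} the theorem on surfaces. The Appendix contains the construction of the alternating polynomials.

\section{Quantizations of minimal growth}\label{S:def}

Let $\O$ be a discrete valuation ring containing $\C$, with residue field $\C$ and uniformizer $\nu$. The main examples are $\C[[\nu]]$ and the local ring of a smooth point of a curve. The rank of an $\O$-module is its dimension after inverting $\nu$.

Let $\A$ be an associative unital $\O$-algebra without $\nu$-torsion such that $R=\A/\nu\A$ is a commutative domain. Fix $l\geq1$ with $[\A,\A]\subset\nu^l\A$. The operation $\nu^{-l}[a,b]$ induces a Poisson bracket on $R$ and on its field of fractions. The image of $a\in\A$ in $R$ is the {\it classical limit} of $a$.

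Let $K$ be a finitely generated extension of $\C$ of transcendence degree $d>0$ with a nondegenerate Poisson bracket. For $d=2$ this only means that the bracket is nonzero. Denote by $\pi$ the Poisson tensor, by $\omega$ the inverse rational $2$-form, and by $\Omega$ the Liouville form.

We say that $\A$ is an {\it affine quantization of $K$ of minimal growth} if $K$ is the Poisson field of fractions of $R$, and there is a finitely generated $\O$-submodule $V\subset\A$, containing $1$, whose classical limit generates the field $K$ and such that $\rank V^n\leq Cn^d$ for $n\geq1$. For a finitely generated $\A$ the last condition bounds the growth of the generic fibre $\A[\nu^{-1}]$.

We say that $\A=\bigoplus_{n\geq0}\A_n$ is a {\it graded quantization of $K$ of minimal growth} if $K$ is the Poisson field of quotients of homogeneous elements of $R$ of equal degree, and $\rank\A_n\leq Cn^d$ for $n\geq1$. Neither $\A$ nor $R$ is assumed to be finitely generated.

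\begin{theorem}\label{T:surf}
Let $d=2$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The field $K$ has an affine quantization of minimal growth.
\item[(b)] The field $K$ has a graded quantization of minimal growth.
\item[(c)] The tensor $\pi$ is regular on a smooth projective model of $K$, and this model is birationally ruled.
\item[(d)] The Poisson field $K$ is of one of the following types:
\begin{enumerate}
\item[(1)] $K=\C(\Gamma)(y)$ and $\{y,f\}=\xi f$ for $f\in\C(\Gamma)$, where $\xi$ is a rational vector field on a curve $\Gamma$;
\item[(2)] $K=\C(\Gamma)(y)$ and $\{y,f\}=y\,\xi f$ for $f\in\C(\Gamma)$, where $\xi$ is a regular vector field on an elliptic curve $\Gamma$;
\item[(3)] $K=\C(\P^2)$ and $\pi$ is regular on $\P^2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:uni}
Let $d$ be arbitrary. If $K$ has an affine quantization of minimal growth, then $K$ is the function field of a uniruled variety.
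\end{theorem}

An affine quantization gives a graded one, $\bigoplus\Lambda_nu^n$, where $u$ is a central variable and $\Lambda_n=\A\cap V^n[\nu^{-1}]$. Indeed, $\Lambda_n$ has the same rank as $V^n$, and $\Lambda_n/\nu\Lambda_n$ embeds in $R$. In particular, (a) implies (b).

From now on $\A$ is a graded quantization of minimal growth. Passing to a Veronese subalgebra, we assume that the quotients of elements of $R_1$ generate $K$. Fix a nonzero $u\in R_1$ and write $R_n=F_nu^n$ with $F_n\subset K$. Then $F_1$ contains $1$ and generates $K$, and
\begin{equation}\label{E:fn}
F_nF_{n'}\subset F_{n+n'},\qquad \dim F_n\leq Cn^d .
\end{equation}
The derivation $f\mapsto u^{-1}\{u,f\}$ of $K$ preserves the bracket. It therefore equals $\pi(\eta,df)$ for a closed rational $1$-form $\eta$. If $\A$ comes from an affine quantization, we take for $u$ the central variable, and then $\eta=0$.

\section{Wronskians in the classical limit}\label{S:wr}

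For a field $\kk\supset\C$ and variables $y=(q_1,\ldots,q_{d/2},p_1,\ldots,p_{d/2})$ denote by $\W$ the space $\kk[[y]][[\nu]]$ with the product
\begin{equation}\label{E:star}
f*g=\sum_\mu\frac{\nu^{l|\mu|}}{\mu!}\,\p_p^\mu f\;\p_q^\mu g .
\end{equation}
It is homogeneous if we set $\deg y_i=l$ and $\deg\nu=2$. The {\it order} of an element of $\W$ is the least degree of its terms.

\begin{lemma}\label{L:local}
There exist a field $\kk$, a Taylor expansion $K\subset\kk[[y]]$ in Darboux coordinates, a unit $\bar u\in\kk[[y]]$ with $d\log\bar u=\eta$, and a homomorphism of $\O$-algebras $\iota:\A\to\W$ such that
\[
\iota(a)=f\bar u^n\pmod\nu
\]
whenever $a\in\A_n$ has classical limit $fu^n$.
\end{lemma}
\begin{proof}
The inner derivations of $\A/\nu^j\A$ are nilpotent, so the elements with nonzero classical limit form an Ore set. Localizing and passing to the limit in $j$, we map $\A$ to a flat formal deformation of the field $K(u)$. By the Hochschild--Kostant--Rosenberg theorem, the Hochschild cohomology of this field is computed by polydifferential cochains. Hence the deformation is equivalent to a differential star product.

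Let $\kk$ be a copy of $K(u)$. Taylor expansion at the generic point embeds $K(u)$ in a ring of power series over $\kk$ in $d+1$ variables, and the star product extends $\kk$-linearly to this ring. Choose formal Darboux coordinates $y$ for $K$ and a unit $\bar u(y)$ which has the same constant term as $u$ and satisfies $d\log\bar u=\eta$. Then $w=u/\bar u-1$ is a Casimir function, and $(y,w)$ is a coordinate system.

These coordinates can be corrected, order by order in $\nu$, so that $[p_i,q_i]=\nu^l$ and all their other commutators vanish. Indeed, by the Jacobi identity the leading error in the relations among the $y_i$ is a closed $2$-form in $y$ depending on the parameter $w$, and a primitive of it gives the correction. After that, the leading error in $[w,y_i]=0$ is a closed $1$-form in $y$, which is removed in the same way. The ordered monomials in the corrected coordinates identify the algebra with $\W[[w]]$. It remains to set $w=0$.
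\end{proof}

Modulo $\nu$ the map $\iota$ is injective on $R_n$. Thus, if $a\in\A_n$ and $\iota(a)$ is divisible by $\nu^j$, then so is $a$.

Fix $r\geq1$, and let $\alpha$ run over the multi-indices in $\N^d$ with $|\alpha|\leq r$. Put
\[
m=\binom{r+d}{d},\qquad N=\sum_\alpha|\alpha| .
\]
For each $i$ we have $\sum_\alpha\alpha_i=N/d=mr/(d+1)$. In the Weyl algebra with $[p_i,q_i]=1$ we denote by $y^\alpha$ the monomials in which all the $q_i$ stand to the left of the $p_i$.

\begin{theorem}\label{T:alt}
There exists $e$ such that for infinitely many $t$ there is a multilinear noncommutative polynomial $\Pi_t$ over $\Z$ with the following properties. Its variables form $t$ groups of size $m$ and $e$ additional variables. It is alternating in each group. It takes a nonzero value in the Weyl algebra when each group is the list of all $y^\alpha$, $|\alpha|\leq r$, and the additional variables are suitable members of this list.
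\end{theorem}

The proof is given in the Appendix. The essential point is that $e$ does not depend on $t$.

We call a pair $(f,\sigma)$, where $f_1,\ldots,f_d\in K^\times$ and $\sigma_1,\ldots,\sigma_d\in\Q_{\geq0}$, a {\it frame} if the function
\begin{equation}\label{E:jac}
J=\frac{(df_1-\sigma_1f_1\eta)\wedge\ldots\wedge(df_d-\sigma_df_d\eta)}{\Omega}
\end{equation}
is nonzero and if, in the case $\eta\neq0$, all the $\sigma_i$ are integers.

\begin{proposition}\label{P:wr}
Let $(f,\sigma)$ be a frame and $c\in K^\times$. Suppose that $cf^\alpha\in F_{k_\alpha}$, with $k_\alpha\geq1$, for all $|\alpha|\leq r$. If $\eta\neq0$, suppose also that $k_\alpha=k_0-\sigma\cdot\alpha$. Put
\[
\Phi=c^mJ^{N/d},\qquad\kappa=\sum_\alpha k_\alpha .
\]
Then there are an integer $b\geq0$ and a finite dimensional subspace $E\subset K$ such that for infinitely many $t$ one has $e_t\Phi^t\in F_{t\kappa+b}$ for some nonzero $e_t\in E$.
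\end{proposition}
\begin{proof}
Choose $a_\alpha\in\A_{k_\alpha}$ with classical limit $cf^\alpha u^{k_\alpha}$, and put $g_\alpha=\iota(a_\alpha)$. For a set $S$ of $m$ multi-indices write
\[
D_S=\det(\p_y^\mu g_\alpha)_{\mu\in S,\,|\alpha|\leq r},\qquad |S|=\sum_{\mu\in S}|\mu|,
\]
where the determinant is taken in the commutative ring $\kk[[y]][[\nu]]$. We have $|S|\geq N$, with equality only for $S_0=\{\mu:|\mu|\leq r\}$.

Let $D$ be the reduction of $D_{S_0}$ modulo $\nu$. If $\eta\neq0$, then $g_\alpha=c\bar u^{k_0}z^\alpha\pmod\nu$ with $z_i=f_i\bar u^{-\sigma_i}$. If $\eta=0$, then $\bar u$ is constant and we take $z_i=f_i$. The Wronskian of the monomials $z^\alpha$ with respect to $z$ is $\pm\prod\alpha!$. Changing the variables from $z$ to $y$ multiplies it by $\det(\p z/\p y)^{N/d}$, and the common factor of the columns comes out in the power $m$. In both cases
\begin{equation}\label{E:d}
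D={\rm const}\cdot\Phi\,\bar u^{\kappa},\qquad {\rm const}\in\C^\times .
\end{equation}
In particular, $D$ is a unit of $\kk[[y]]$.

It follows that the $\kk[[\nu]]$-span of the $g_\alpha$ has a basis $g'_\alpha$ with $g'_\alpha=y^\alpha$ modulo $(y)^{r+1}$. The term of least degree of $g'_\alpha$ is $y^\alpha$. Substitute the $g'_\alpha$ in $\Pi_t$ as prescribed by Theorem \ref{T:alt}. The terms of least degree do not cancel, since at $\nu=1$ they give the nonzero element of the Weyl algebra. So the result has order at most $l(tN+er)$.

Replacing the list $(g'_\alpha)$ by $(g_\alpha)$ in a group multiplies the result by a unit of $\kk[[\nu]]$. Expanding the additional variables in the basis $g_\alpha$, we find indices $\gamma_1,\ldots,\gamma_e$ such that
\[
Q_t=\Pi_t\big((g_\alpha),\ldots,(g_\alpha);\,g_{\gamma_1},\ldots,g_{\gamma_e}\big)
\]
has order at most $l(tN+er)$. Keeping infinitely many $t$, we may assume that the $\gamma_i$ do not depend on $t$. Put $b=\sum k_{\gamma_i}$. Then $Q_t\in\iota(\A_{t\kappa+b})$, whence
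\begin{equation}\label{E:qt}
Q_t=\nu^j\big(\Phi_t\,\bar u^{t\kappa+b}+O(\nu)\big),\quad 0\neq\Phi_t\in F_{t\kappa+b},\quad 2j\leq l(tN+er).
\end{equation}

On the other hand, formula (\ref{E:star}) and the alternation show that $Q_t$ is a sum, with rational coefficients, of the commutative products
\[
\nu^{lM/2}\,D_{S_1}\cdots D_{S_t}\;\p^{\mu_1}g_{\gamma_1}\cdots\p^{\mu_e}g_{\gamma_e},\qquad M=\sum|S_i|+\sum|\mu_i| .
\]
Here $M\geq tN$. Consider a contribution to the coefficient at $\nu^j$. By (\ref{E:qt}), it has $M-tN\leq er$, and it takes from the factors at most $ler/2$ further powers of $\nu$. Therefore all but at most $t_0=er+ler$ of the $t$ determinants contribute exactly $D$. Each of the remaining factors belongs to a finite set independent of $t$.

Thus for $t\geq t_0$ the coefficient at $\nu^j$ lies in $D^{t-t_0}E'$, where $E'\subset\kk[[y]]$ is a fixed finite dimensional vector space over $\C$. By (\ref{E:d}), the element $e_t=\Phi_t/\Phi^t$ lies in $E=K\cap\bar u^{-b}D^{-t_0}E'$.
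\end{proof}

{\it Remark.} We know nothing about the higher coefficients in $\nu$ of the lifts $g_\alpha$, which may have arbitrary poles. The alternation confines their influence to the bounded factor $e_t$.

\section{The volume of a quantization}\label{S:vol}

By a divisor we mean a divisor with rational coefficients on a smooth projective model of $K$, identified with its pullbacks to higher models. Let $v$ be the order of vanishing along a prime divisor on some model. Denote by $D(v)$ the corresponding coefficient of $D$. In this way divisors become functions of $v$ and can be compared pointwise. The maximum of two divisors is again a divisor, by principalization of ideals.

For a nonzero finite dimensional subspace $F\subset K$ put
\[
[F](v)=\max_{f\in F}\,(-v(f)),
\]
and for $f\in K^\times$ put $[f]=-\dv f$. The divisor $[F]$ is base point free. We call its nonnegative rational multiples {\it free}. Free divisors are nef, and their sums and maxima are free. As usual, $H^0(D)$ consists of zero and all $f$ with $[f]\leq D$.

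We write $D\preceq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective divisor. Intersection with $d-1$ nef divisors is monotone with respect to $\preceq$. We will use the following combination of Siu's inequality and Fujita's approximation theorem (\cite{L}, Sections 2.2 and 11.4). If $A,B$ are nef and $A^d>d\,A^{d-1}\cdot B$, then
\begin{equation}\label{E:siu}
\sup_j\Big(\frac1j\,[H^0(j(A-B))]\Big)^d\geq A^d-d\,A^{d-1}\cdot B,
\end{equation}
where $j$ may be restricted to the multiples of any given integer.

Put $L_n=[F_n]/n$. Then $0\leq L_1\leq L_n\leq L_{nn'}$, and $L_1$ is big. Since $F_n$ generates $K$, the number $[F_n]^d$ is the degree of the projective variety defined by $F_n$. The Hilbert function of this variety is $\dim F_n^j\leq\dim F_{nj}$. Hence (\ref{E:fn}) implies that
\[
\vol:=\sup_nL_n^d<\infty .
\]
This is the only place where the growth is used.

We call a divisor $A$ {\it admissible} if for each $\delta>0$ there are $n$ and an effective divisor $G\preceq\delta L_1$ such that $A\leq L_n+G$.

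\begin{lemma}\label{L:adm}
Maxima and convex combinations of finitely many admissible divisors are admissible. If $A\leq A_h+G_0/h$ for all large $h$, where the $A_h$ are admissible and $G_0$ is a fixed effective divisor, then $A$ is admissible. A nef admissible divisor satisfies $A^d\leq\vol$. In Proposition \ref{P:wr}, the divisor $[\Phi]/\kappa$ is admissible.
\end{lemma}
\begin{proof}
For the first statement, take the product of the indices $n$ and the sum of the divisors $G$. The second holds because $L_1$ is big. The third follows from $A\preceq(1+\delta)L_n$. For the last, put $n=t\kappa+b$. Then $[e_t]+t[\Phi]\leq nL_n$, so that
\[
\frac{[\Phi]}\kappa\leq L_n+\frac1n\Big(\max\big(0,\tfrac b\kappa[\Phi]\big)+[\C+E]-[e_t]\Big).
\]
The divisor in parentheses is effective, and its linear equivalence class does not depend on $t$.
\end{proof}

Fix a sequence of indices $k$ along which $L_k^d\to\vol$, and write $L=L_k$. A sequence of effective divisors $G$, depending on $k$, will be called {\it negligible} if $L^{d-1}\cdot G\to0$. Any fixed divisor $H$ satisfies $H\preceq ML_1\leq ML$ for some $M$. Thus the numbers $L^{d-1}\cdot H$ are bounded above.

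\begin{proposition}\label{P:main}
Let $(f,\sigma)$ be a frame, $|\sigma|=\sum\sigma_i$, and
\[
B=\max\big(0,\,[f_1]+\sigma_1L,\,\ldots,\,[f_d]+\sigma_dL\big).
\]
Then the divisor
\[
G_{f,\sigma}=\max\big(0,\;[J]+|\sigma|L-(d+1)B\big)
\]
is negligible.
\end{proposition}
\begin{proof}
Put $\bar\sigma=|\sigma|/(d+1)$ and
\[
B'=\max\Big(B,\;\frac{[J]}{d+1}+\bar\sigma L\Big).
\]
The divisors $B$ and $B'$ are free, and $G_{f,\sigma}=(d+1)(B'-B)$. There is a rational $M>\max\sigma_i$, independent of $k$, such that $B\leq B'\preceq ML$. Take a rational $\varepsilon$ with $0<\varepsilon<1/(dM)$ and a sufficiently divisible $j$, and put
\[
r=j\varepsilon,\qquad A=\frac1j\,[H^0(j(L-\varepsilon B))] .
\]

We claim that $A+\varepsilon B'$ is admissible. The section ring of $[F_k]$ is a finite birational extension of the graded ring generated by $F_k$. Taking a homogeneous element of the conductor, we obtain $c_0\in K^\times$ and $b_0\geq1$ such that
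\[
c_0H^0(nL)\subset F_{n+b_0}\qquad\mbox{for all } n\geq0 .
\]
Let $0\neq c\in H^0(j(L-\varepsilon B))$ and $h\geq1$. We have $[f_i]\leq B-\sigma_iL$ and $B\geq0$. Hence $[c^hf^\alpha]\leq(hj-\sigma\cdot\alpha)L$ for $|\alpha|\leq hr$, and
\[
c_0c^hf^\alpha\in F_{k_\alpha},\qquad k_\alpha=\lceil hj-\sigma\cdot\alpha\rceil+b_0 .
\]
Apply Proposition \ref{P:wr} with $hr$ in place of $r$ and $c_0c^h$ in place of $c$. Here
\[
\frac{[\Phi]}m=[c_0]+h\Big([c]+\frac{r[J]}{d+1}\Big),\qquad\frac\kappa m=h(j-r\bar\sigma)+O(1).
\]
Letting $h\to\infty$ and using Lemma \ref{L:adm}, we see that the divisor
\[
A_c=\frac1{j-r\bar\sigma}\Big([c]+\frac{r[J]}{d+1}\Big)
\]
is admissible. The divisor $A+\varepsilon B'$ is the maximum of $A+\varepsilon B\leq L$ and of the convex combinations $(1-\varepsilon\bar\sigma)A_c+\varepsilon\bar\sigma L$, where $c$ runs over a basis. This proves the claim.

The divisor $A+\varepsilon B'$ is nef, so
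\[
\vol\geq(A+\varepsilon B')^d\geq A^d+d\varepsilon\,A^{d-1}\cdot B' .
\]
Since $L$ is free and $(1-M\varepsilon)L\preceq L-\varepsilon B$, we have $(1-M\varepsilon)L\preceq A$ for divisible $j$. Taking the supremum over $j$ and using (\ref{E:siu}), we get
\[
\vol\geq L^d-d\varepsilon\,L^{d-1}\cdot B+d\varepsilon(1-M\varepsilon)^{d-1}L^{d-1}\cdot B' .
\]
As $L^{d-1}\cdot B'\leq M\vol$, this gives
\[
L^{d-1}\cdot(B'-B)\leq\frac{\vol-L^d}{d\varepsilon}+dM^2\varepsilon\vol .
\]
Let $k$ run through the chosen sequence, and then let $\varepsilon\to0$.
\end{proof}

\section{The canonical divisor}\label{S:uni}

Let $Y$ be a smooth projective model of $K$. Denote by $K_Y$ the divisor of $\Omega$ on $Y$. Like any divisor, it is pulled back to higher models, so it depends on $Y$. By a {\it chart} we mean a Zariski open subset of $Y$ with regular functions $x_1,\ldots,x_d$ whose differentials are everywhere independent.

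\begin{lemma}\label{L:can}
For every $Y$ the divisor $\max(0,K_Y)$ is negligible.
\end{lemma}
\begin{proof}
Cover $Y$ by finitely many charts, and consider the frames $(x,0)$. If the center of $v$ meets a chart, then for its frame $B(v)=0$ and $[J](v)=K_Y(v)$. Thus $\max(0,K_Y)\leq\sum G_{x,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uni}]
Here $\eta=0$, so frames with fractional $\sigma$ are allowed. Choose $Y$ on which $L_1$ is an effective divisor with simple normal crossings, and let $a$ be the sum of its coefficients. Cover $Y$ by finitely many charts in which the components of $L_1$ are coordinate hypersurfaces. Fix a rational $s>0$. Let $G$ be the sum of $\max(0,K_Y)$ and of the divisors $G_{x,\sigma}$, taken over all these charts and all $\sigma$ having one entry $s$ and the other entries zero. The divisor $G$ is negligible. We claim that
\begin{equation}\label{E:uni}
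K_Y+sL_1-as^2L\leq G .
\end{equation}

If $L_1(v)<asL(v)$, then (\ref{E:uni}) holds at $v$ because $K_Y\leq G$. Otherwise take a chart meeting the center of $v$ and an index $i$ with the largest $v(x_i)$. Then $sL(v)\leq L_1(v)/a\leq v(x_i)$. For the frame with $\sigma_i=s$ we have $B(v)=0$, and hence
\[
G(v)\geq K_Y(v)+sL(v)\geq K_Y(v)+sL_1(v).
\]
This proves (\ref{E:uni}). Intersecting it with $L^{d-1}$, we obtain
\[
\limsup L^{d-1}\cdot K_Y\leq-sL_1^d+as^2\vol,
\]
which is negative for small $s$. Thus $K_Y$ is not pseudoeffective. A smooth projective variety whose canonical class is not pseudoeffective is uniruled \cite{BDPP}.
\end{proof}

In particular, the function field of a projective holomorphic symplectic manifold has no affine quantization of minimal growth.

\section{Poisson surfaces}\label{S:surf}

In this section $d=2$ and $\Omega=\omega$. On a model $Y$ we write $K_Y=Z-P$, where $Z$ and $P$ are the divisors of zeros and poles of $\omega$. The tensor $\pi$ is regular on $Y$ if and only if $Z=0$.

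\begin{proposition}\label{P:reg}
If $K$ has a graded quantization of minimal growth, then $\pi$ is regular on some smooth projective model.
\end{proposition}
\begin{proof}
Choose $Y$ on which $Z+P$ has simple normal crossings. We may assume that $Z$ meets only simple poles. Indeed, consider a point where a zero of order $a$ crosses a pole of order $b\geq2$. Along the monomial divisor with coprime weights $(i,j)$, the form $\omega$ has order $i(a+1)+j(1-b)-1$. Toric blow-ups which extract the divisor with $i(a+1)=j(b-1)$ insert a simple pole between the zeros and the multiple poles.

At a point of $Z\cap P$ we now have $\omega=y^ax^{-1}dx\wedge dy$ up to a unit. Blow up this point $j$ times, each time on the strict transform of $x=0$. Do this at all the points of $Z\cap P$, and denote the result by $Y_j$. The form $\omega$ has order $a$ along each exceptional curve. Therefore $K_{Y_j}=Z-P_j$, where $Z$ is pulled back from $Y$ and $P_j$ is the strict transform of $P$.

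If $Z(v)$ and $P_j(v)$ are both positive, then $v(x)\geq jv(y)$, so that $Z(v)\leq aP(v)/j$. Let $a_0$ be the largest of the orders $a$. Then
\[
Z\leq\max(0,K_{Y_j})+\frac{a_0}j\,P .
\]
The numbers $L\cdot P$ are bounded and $j$ is arbitrary. By Lemma \ref{L:can}, the divisor $Z$ is negligible.

Suppose that $Z\cdot E<0$ for an irreducible curve $E\subset Y$. Then $E$ is a component of $Z$, so $E^2<0$ and $K_Y\cdot E=Z\cdot E-P\cdot E<0$. Hence $E$ is a $(-1)$-curve. Contract it. The divisor of zeros of $\omega$ on the new surface is the image $Z'$ of $Z$, and $Z=Z'-(Z\cdot E)E\geq Z'$. After finitely many such steps we reach a smooth surface on which the divisor of zeros $Z'$ is nef, and $Z'\leq Z$.

If $Z'\neq0$, then $L_1\cdot Z'>0$ by the Hodge index theorem. But $L_1\cdot Z'\leq L\cdot Z'\leq L\cdot Z\to0$. Thus $Z'=0$.
\end{proof}

It remains to exclude the K3 and abelian surfaces. For affine quantizations this is contained in Theorem \ref{T:uni}. For graded ones the form $\eta$ must be taken into account.

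\begin{proposition}\label{P:kthree}
If $K$ has a graded quantization of minimal growth, then $\omega$ has a pole on every smooth projective model.
\end{proposition}
\begin{proof}
Assume that $\omega$ is regular on one model, and hence on all of them. Choose $Y$ on which $L_1$ is defined, with a reduced simple normal crossing divisor $D$ containing the support of $L_1$ and the poles of $\eta$. Near a point of $D$,
\[
\eta=a\,\frac{dx}x+b\,\frac{dy}y+dh,
\]
where $D\subset\{xy=0\}$ and $h$ is meromorphic with poles in $D$. After blowing up the indeterminacy points of the functions $h$, we may assume that $h$ is either holomorphic or a unit times $x^{-i}y^{-j}$. In the first case we set $i=j=0$.

Let $\rho$ be the real part of the residue divisor of $\eta$, so that locally $\rho(v)={\rm Re}\,(av(x)+bv(y))$. By the residue theorem on curves, $\rho$ is numerically trivial.

Cover $D$ by finitely many charts in which the zero sets of $x$ and $y$ are components of $D$ or are empty. We include both orders of the coordinates. Fix a large $M$ and a small $\delta>0$. Let $G$ be the sum of the divisors $G_{f,\sigma}$ over these charts and over those of the pairs
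\[
f=(x^n,y)\ \mbox{ or }\ f=(x^n,x),\qquad\sigma=(s,0),
\]
which are frames, where $1\leq s\leq\lceil1/\delta\rceil$ and $0\leq n\leq sM+1$. The divisor $G$ is negligible. We will show that
\begin{equation}\label{E:k3}
L_1-\rho\leq M_1\Big(\frac G\delta+\frac LM+\delta D\Big),
\end{equation}
where $M_1$ does not depend on $k$, $M$, or $\delta$.

The left-hand side vanishes at $v$ unless $v$ is centered on $D$. In that case choose a chart with $v(x)\geq v(y)$. Then $0<v(x)\leq D(v)$, and $L_1(v)-\rho(v)$ is at most a constant times $v(x)$. If $y$ is a unit along the center, we set $b=j=0$. If $L(v)>Mv(x)$, then (\ref{E:k3}) is clear. Otherwise Dirichlet's theorem gives $n$ and $s$ in the above range with
\begin{equation}\label{E:dir}
|nv(x)-sL(v)|\leq\delta v(x).
\end{equation}

Write $\eta=\eta_xdx+\eta_ydy$. For the two pairs above, the function (\ref{E:jac}) equals $dx\wedge dy/\omega$ multiplied by $x^{n-1}(n-sx\eta_x)$ and by $\pm sx^n\eta_y$, respectively. We have $v(dx\wedge dy/\omega)\leq0$ and $B(v)\leq\delta v(x)$. Hence
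\begin{align}
G(v)&\geq(1-4\delta)v(x)-v(n-sx\eta_x),\label{E:g1}\\
G(v)&\geq-v(\eta_y)-4\delta v(x).\label{E:g2}
\end{align}
Take $\delta\leq1/5$ so small that $5\delta j<1$ for all the exponents $j$ that occur. There are three cases.

If $i>0$, then $v(x\eta_x)<0$, and (\ref{E:g1}) gives $G(v)\geq\delta v(x)$.

If $i=0$, $(b,j)\neq(0,0)$, and $v(y)\geq5\delta v(x)$, then $v(\eta_y)\leq-v(y)$, and (\ref{E:g2}) gives $G(v)\geq\delta v(x)$.

In the remaining case $x\eta_x=a+x\p_xh$, where $v(x\p_xh)>0$, and $|b|v(y)\leq5\delta|b|v(x)$. If $n\neq sa$, then (\ref{E:g1}) again gives $G(v)\geq\delta v(x)$. If $n=sa$, then (\ref{E:dir}) gives
\[
L_1(v)-\rho(v)\leq L(v)-\rho(v)\leq(1+5|b|)\,\delta v(x).
\]

This proves (\ref{E:k3}). Intersecting it with $L$ and passing to the limit, we obtain
\[
L_1^2\leq M_1\Big(\frac{\vol}M+\delta\sup_kL\cdot D\Big),
\]
which is false for large $M$ and small $\delta$.
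\end{proof}

\begin{proof}[Proof of Theorem \ref{T:surf}]
We have seen that (a) implies (b). Assume (b). By Propositions \ref{P:reg} and \ref{P:kthree}, on some model $-K_Y=P$ is effective and nonzero. Then all the plurigenera vanish, and $Y$ is birationally ruled. This is (c).

The passage from (c) to (d) belongs to the classification of Poisson surfaces (see \cite{BM}); we include the argument. The regularity of $\pi$ is preserved by contractions and by blow-ups of points of $P$. So we may assume that $Y$ is $\P^2$ or is geometrically ruled over a curve $\Gamma$. If $\Gamma=\P^1$, elementary transformations at points of $P$, chosen off the negative section if there is one, lead to the Hirzebruch surface ${\mathbb F}_1$, and then to $\P^2$. This is type (3).

Let the genus of $\Gamma$ be positive. The divisor $P$ has degree two on the fibres. If its horizontal part is a double section, we place the section at $y=\infty$ and obtain type (1). Otherwise each horizontal component $E$ has multiplicity one, and
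\[
2p_a(E)-2=-(P-E)\cdot E\leq0 .
\]
Hence $E$ and $\Gamma$ are smooth elliptic curves, $E$ is \'etale over $\Gamma$, and $E$ meets no other component of $P$. The residue of $\omega$ is a nonzero holomorphic form on $E$. If $E$ were a double cover of $\Gamma$, this form would change sign under the deck transformation, by the residue theorem on the fibres. That is impossible, since the deck transformation is a translation. So there are two sections. Placing them at $y=0$ and $y=\infty$, we obtain type (2).

Finally, (d) implies (a) by well-known constructions. For type (1), take an affine open set $U\subset\Gamma$ on which $\xi$ is regular, and the Ore extension of $\O\otimes\C[U]$ with $[y,f]=\nu\xi f$. The generators of $\C[U]$, together with $1$ and $y$, span a module $V$ of quadratic growth.

For type (2), let $\O$ be the local ring of $\Gamma$ at the origin. The tautological $\O$-point defines a translation $T$ of $\Gamma$ over $\O$, and we choose $\nu$ so that $T^*=1+\nu\xi+\ldots$. Let $H$ be a divisor of degree three on $\Gamma$. Take the twisted homogeneous coordinate ring \cite{AV}
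\[
\A=\bigoplus_nH^0\big(H+T^*H+\ldots+(T^*)^{n-1}H\big)\,y^n,\qquad yf=(T^*f)y,
\]
and $V=\A_0+\A_1$. The component $\A_n$ has rank $3n$ for $n\geq1$.

For type (3), the bracket is induced by the Jacobian bracket of a cubic form $g$ on $S=\C[x_0,x_1,x_2]$. This bracket is homogeneous quadratic, so the Kontsevich star product is a graded product on $\hat S=\bigoplus S_n[[\nu]]$. The Casimir $g$ lifts to a central element $\hat g\in\hat S_3$ (\cite{K}, Section 8). Take for $\A$ the degree zero part of $\hat S[\hat g^{-1}]$, and put $V=\hat S_3\,\hat g^{-1}$.
\end{proof}

\begin{proposition}\label{P:plane}
Let $\{x,y\}=\varphi(x,y)$, where the polynomial $\varphi\neq0$ has an irreducible factor defining a curve of geometric genus at least two. Then the Poisson field $\C(x,y)$ has neither an affine nor a graded quantization of minimal growth. This applies to a general $\varphi$ of any degree at least four, for instance to $\varphi=x^4+y^4-1$.
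\end{proposition}
\begin{proof}
The curve is not rational, so it appears as a component $E$ of $P$ on every smooth projective model $Y$. If $Z=0$, then $K_Y+E=-(P-E)$ has at most one independent section. But on a rational surface $h^0(K_Y+E)=p_a(E)\geq2$. The statement now follows from Theorem \ref{T:surf}.
\end{proof}

\section{Appendix}

Here we prove Theorem \ref{T:alt}. The Weyl algebra acts on the polynomials in $d/2$ variables $x$, with $q_i=x_i$ and $p_i=\p/\p x_i$. The monomial $q^\alpha p^\beta$ maps $x^z$ to $(z)_\beta\,x^{z+\alpha-\beta}$, where $(z)_\beta$ is the product of the falling factorials. We call $\alpha-\beta$ its {\it weight}.

Let $\lambda$ be a real linear form with positive coefficients which is injective on $\Z^{d/2}$. Enumerate the monomials of degree at most $r$ as $Y_j=q^{\alpha_j}p^{\beta_j}$, $1\leq j\leq m$, so that their weights $w_j$ satisfy
\[
\lambda(w_1)\geq\ldots\geq\lambda(w_m).
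\]

\begin{lemma}\label{L:walk}
For some $T$ there is a walk in $\N^{d/2}$ from $0$ to $0$ whose steps are labelled bijectively by the pairs $(j,a)$, $1\leq j\leq m$, $1\leq a\leq T$, with the following properties. The step $(j,a)$ goes from a point $z_{j,a}$ to $z_{j,a}+w_j$, and $(z_{j,a})_{\beta_j}\neq0$. For each $a$ and each weight $w$ the determinant
\[
\Delta_{w,a}=\det\big((z_{j,a})_{\beta_{j'}}\big)_{j,j':\;w_j=w_{j'}=w}
\]
is nonzero.
\end{lemma}
\begin{proof}
Write $w=w^+-w^-$, where $w^\pm\in\N^{d/2}$ have disjoint supports. The monomials of weight $w$ are $q^{w^++\gamma}p^{w^-+\gamma}$ with $|\gamma|\leq I(w)$, where $I(w)$ is the integer part of $(r-|w^+|-|w^-|)/2$. We have
\[
(z)_{w^-+\gamma}=(z)_{w^-}\,(z-w^-)_\gamma ,
\]
and the second factors form a basis of the polynomials in $z$ of degree at most $I(w)$. Put $g_\gamma=r\gamma+(r,\ldots,r)$. A polynomial of degree at most $I$ is determined by its values at the points $g_\gamma$, $|\gamma|\leq I$, and also by its values at any translate of this set.

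The monomials $q_i^r$ and $p_i^r$ are the only ones of their weights. Using these weights as steps, choose a walk in $\N^{d/2}$ from $0$ to $0$ through all the points $g_\gamma$ with $|\gamma|\leq r$. Adding steps forth and back, we may assume that each of these $d$ steps occurs the same number $T$ of times. Label the occurrences by $a$.

Now consider each remaining pair of nonzero weights $\{w,-w\}$, each $\gamma$ with $|\gamma|\leq I(w)$, and each $a$. At a visit to $g_\gamma$, insert the step of $q^{w^++\gamma}p^{w^-+\gamma}$ followed by the step of $q^{w^-+\gamma}p^{w^++\gamma}$, both labelled by $a$. For $w=0$ insert only the step of $q^\gamma p^\gamma$.

Since $g_\gamma\geq w^-+\gamma$ in each coordinate, the walk stays in $\N^{d/2}$ and all the numbers $(z_{j,a})_{\beta_j}$ are nonzero. For a fixed $a$, the steps of weight $w$ start at the points $g_\gamma$, and those of weight $-w$ at the points $g_\gamma+w$. Hence the determinants are nonzero.
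\end{proof}

Let $s\geq m$, and repeat this walk $s$ times. Attach a variable to each step and form the product of these variables, the earlier steps standing to the right. The variable of the step $(j,a)$ in the $b$-th repetition is put in the group $(b-j,a)$.

The groups $(c,a)$ with $0\leq c\leq s-m$ are complete: they contain one variable for each $j$. There are $t=T(s-m+1)$ of them. The other variables are the additional ones, and their number
\[
e=Tm(m-1)
\]
does not depend on $s$. Let $\Pi_t$ be the alternation of our product over each complete group.

Substitute $Y_j$ for every variable attached to a step $(j,a)$, and apply the resulting operator to the polynomial $1$. A term of the alternation is given by permutations $\tau_{c,a}$ of $\{1,\ldots,m\}$. In this term, the step $(j,a)$ of the repetition $c+j$ is performed by the monomial with index $\tau_{c,a}(j)$. The original walk returns to $0$ after each repetition. Therefore the exponent of $x$ after $b$ repetitions is
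\begin{equation}\label{E:exp}
\sum_{c,a}\;\sum_{1\leq j\leq\min(m,\,b-c)}\big(w_{\tau_{c,a}(j)}-w_j\big).
\end{equation}

By the choice of the enumeration, $\lambda$ is nonpositive on each inner sum in (\ref{E:exp}). If the term is nonzero, the exponent belongs to $\N^{d/2}$, where $\lambda$ is nonnegative. Hence $\lambda$ vanishes on every inner sum, for every $b$. Since $\lambda$ is injective, $w_{\tau_{c,a}(j)}=w_j$ for all $c$, $a$, and $j$.

Thus all the nonzero terms follow the original walk and only permute monomials of equal weight. Their sum is
\[
\prod_{c=0}^{s-m}\;\prod_{a=1}^T\;\prod_w\Delta_{w,a}\;\cdot\;\prod(z_{j,a})_{\beta_j},
\]
where the last product is taken over the additional variables. By Lemma \ref{L:walk}, it is nonzero. This proves Theorem \ref{T:alt}.

\end{document}
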